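\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\title{A short proof of the logarithmic correction to the magnetization
of the weakly coupled $\phi^4_4$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gk}{\cite{GK85}}
\newcommand{\erem}{\hfill$\diamond$}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcounter{parag}[section]
\newcommand{\para}[1]{\medskip\stepcounter{parag}\noindent
\textbf{\thesection.\arabic{parag} #1}}
\newcommand{\cond}[1]{\stepcounter{equation}\tag{\textbf{\theequation}}\label{#1}}

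\begin{document}
\maketitle

\begin{abstract}
Lohmann showed that the magnetization of the critical, weakly coupled $\phi^4$ model
on $\mb Z^4$ vanishes like $(h\log h^{-1})^{1/3}$ with the magnetic field $h$, and he
determined the amplitude up to an error that is small at weak coupling. We give a short
proof of this theorem. Like his, it starts from the zero field effective action of
Gaw\k{e}dzki and Kupiainen. We replace his cluster expansion by an upper and a lower
bound on the pressure, and recover the magnetization by convexity.
\end{abstract}

\section{Introduction}

The subject of this paper is the magnetization
\begin{equation}\label{magn}
m(h)=\lim_{N\to\infty}p_N'(h),\qquad
p_N(h)=\frac1{|\Lambda_0|}\log\int e^{-H(\psi)+h\sum_\xi\psi_\xi}
\prod_{\xi\in\Lambda_0}\mathrm d\psi_\xi ,
\end{equation}
of the $\phi^4$ model on the tori $\Lambda_0=\mb Z^4/L^N\mb Z^4$, with Hamiltonian
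\begin{equation}\label{ham}
H(\psi)=\frac12\sum_{\{\xi,\xi'\}}(\psi_\xi-\psi_{\xi'})^2
+\sum_{\xi\in\Lambda_0}\Big(\frac{\nu_c}2\psi_\xi^2+\frac{g_0}4\psi_\xi^4\Big).
\end{equation}
The first sum runs over nearest neighbor bonds. The coupling $g_0>0$ is small, and
$\nu_c=\nu_c(g_0)$ is the critical chemical potential. The critical theory at $h=0$ was
constructed with the renormalization group by Gaw\k{e}dzki and Kupiainen \gk{} and by
Feldman, Magnen, Rivasseau and S\'en\'eor \cite{FMRS87}.

Four is the dimension in which mean field power laws acquire logarithmic factors. For
the susceptibility and the correlation length, these factors were established by Hara
and Tasaki \cite{Har87,HT87}. Bauerschmidt, Brydges and Slade \cite{BBS14} obtained them
for the susceptibility and the specific heat of multicomponent models. For the Ising
model in a field, correlation inequalities determine the exponents of the magnetization
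\cite{AF86} and of the mass \cite{Pan26}, but they leave the power of the logarithm open.

The logarithmic correction to (\ref{magn}) was proven by Lohmann \cite{Loh18}. He
observed that the flow of \gk{} can be stopped at a scale depending on $h$, so that no
flow with a magnetic field is needed. He then analyzed the remaining integral by a
cluster expansion with large blocks.

We keep his first step and dispense with the second. The pressure is convex in $h$, so
an approximation of the pressure gives an approximation of its derivative. At the
stopping scale, the part of the pressure that depends on $h$ is of order one per block
spin. We can therefore afford an error $e^{\pm\eta\cdot\mathrm{volume}}$ in the
partition function, with $\eta$ small but fixed. Laplace's method reaches this accuracy
using only pointwise bounds on the integrand. The result is the following.

\begin{thm}\label{main}
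Fix a large odd integer $L$ and $\delta>0$. Let $g_0>0$ be small enough, depending on
$L$ and $\delta$, and let $\nu_c$ be the critical value of \gk. Then the limit
(\ref{magn}) exists for all $h>0$. If $h$ is small enough, depending on $g_0$, then
\begin{equation}\label{result}
m(h)=\Big(\frac\beta3\,h\log h^{-1}\Big)^{\frac13}\big(1+\mc E(h)\big),
\qquad|\mc E(h)|\le\delta .
\end{equation}
Here $\beta$ is the one loop coefficient in the flow (\ref{flow}) of the coupling
constant.
\end{thm}

\begin{rem}\label{remconst}
This is Theorem 1.1 of \cite{Loh18}. Two points in the printed statement need comment.

\emph{The amplitude.} In \cite{Loh18} the flow is quoted with $\beta=9/(16\pi^2)$. With
that value, (\ref{result}) is exactly the formula stated there,
\[
m(h)=\Big(\frac{3h\log h^{-1}}{16\pi^2}\Big)^{\frac13}\big(1+\mc E(h)\big).
\]
The usual second order computation, recalled in section \ref{sheur}, gives
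$\beta=9/(8\pi^2)$ for (\ref{ham}). We therefore believe that $16\pi^2$ should read
$8\pi^2$, both in the quoted flow and in this formula. Both proofs take $\beta$ from the
flow, and ours uses only that $\beta>0$.

\emph{The zero mode.} The quadratic form displayed in that theorem has an extra term
$L^{-4N}(\sum_\xi\psi_\xi)^2$. This infrared regulator is absent from the effective
action that is actually analyzed in \cite{Loh18}, and we omit it as well. It has to be
omitted: with it, the magnetization would be at most $2h$ (Remark \ref{remzero}).\erem
\end{rem}

\begin{rem}
The stopping scale and the translation by a constant field are taken from \cite{Loh18}.
The other devices are classical. Bounding a coarse grained partition function from both
sides is familiar from the Kac limit \cite{LP66}, and differentiating such bounds by
convexity goes back at least to \cite{Gri64}. We need no forest formula, Mayer series,
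complex fields, or decay estimates for a covariance. The only renormalization group input
is Theorem \ref{thmgk}, which concerns $h=0$ and is also the input of \cite{Loh18}.\erem
\end{rem}

\noindent
Section \ref{sgk} states that input, and section \ref{sheur} explains where
(\ref{result}) comes from. Section \ref{saction} gives pointwise bounds on the effective
action, and section \ref{spress} integrates them. Theorem \ref{main} is deduced in
section \ref{sproof}. The appendix shows that the limit in (\ref{magn}) exists.

\begin{rem}
\textbf{Order of the parameters.} Given $L$ and $\delta$, we choose an accuracy
$\eta\in(0,\frac1{16}]$. We then choose the parameters $\ell,c_1,c_2,g_0$ of Theorem
\ref{thmgk}, in this order. Next we take $h$ small, which determines a scale $n$, and
finally $N$ large. The conditions to be met carry bold equation numbers.

\noindent\textbf{Constants.} The positive constants $a,c,\kappa,C,C',C_*$ depend on $L$
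only.\erem
\end{rem}

\section{The results of Gaw\k{e}dzki and Kupiainen}\label{sgk}

For a scale $n\le N$, let $\Lambda=\mb Z^4/L^{N-n}\mb Z^4$. We identify $x\in\Lambda$
with $L^nx\in\Lambda_0$, and measure distances $d$ in units of $L^n$. Let
$\square_x\subset\Lambda_0$ be the cube of side $L^n$ centered at $x$. For
$X\subset\Lambda$, put
\[
\square_X=\bigcup_{x\in X}\square_x,\qquad
\int_XF=L^{-4n}\sum_{\xi\in\square_X}F_\xi .
\]
Let $Z(\phi)\ud\phi$ be the image of $e^{-H(\psi)}\ud\psi$ under the block spin map
$\phi_x=L^{-3n}\sum_{\xi\in\square_x}\psi_\xi$. The magnetic term is a function of
$\phi$, so that
\begin{equation}\label{block}
e^{|\Lambda_0|p_N(h)}=\int e^{L^{3n}h\sum_x\phi_x}Z(\phi)\ud\phi .
\end{equation}

In \gk, $\phi$ is interpolated to a field $\mc A\phi$ on $\Lambda_0$ by a real kernel
with the properties
\begin{equation}\label{kernel}
|\mc A_{\xi,x}|\le Ce^{-c\,d(\xi,x)},\qquad
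\sum_x\mc A_{\xi,x}=1,\qquad
\int_{\{y\}}\mc A\phi=\phi_y .
\end{equation}
In particular, $\sum_x|\mc A_{\xi,x}|\le a$ for some constant $a\ge1$. Let $g>0$ be the
effective coupling constant at scale $n$. We will always use the abbreviation
\[
u=g^{\frac14}\mc A\phi .
\]
The last identity in (\ref{kernel}) and Jensen's inequality give
\begin{equation}\label{jensen}
g^{\frac14}\sum_x\phi_x=\int_\Lambda u,\qquad
g^{\frac12}\sum_x\phi_x^2\le\int_\Lambda u^2 .
\end{equation}

Let $\ell\le L^{N-n}$ be a power of $L$, and tile $\Lambda$ by cubes $B$ of side $\ell$,
called blocks. A union of blocks is called paved. For a paved set $X$, we write
$|X|_\ell$ for the number of its blocks, $\mc L(X)$ for the length of a shortest tree on
their centers, and $\mc P(X)$ for the set of partitions of $X$ into nonempty paved sets.
The large field set $D(\phi)$ is the smallest paved $D\subset\Lambda$ for which
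\begin{equation}\label{defD}
|u_\xi|\le c_2\,e^{\kappa\,d(\xi,\square_{D^c})}\qquad\text{for all }\xi\in\Lambda_0 .
\end{equation}

\begin{thm}[\gk]\label{thmgk}
Let $L$ be a large odd integer. Take $\ell$ large, then $c_1$ large, then $c_2$ large,
and then $g_0$ small, each depending on the previous choices. There is a $\nu_c(g_0)$
such that, for all $n,N$ with $L^{N-n}\ge\ell$,
\begin{equation}\label{rep}
Z(\phi)=Z_0\,e^{-\frac12(\phi,Q\phi)}Z_{\ge4}(\phi),
\end{equation}
where $Z_0>0$ does not depend on $\phi$, and the following hold.
\begin{enumerate}
\item The matrix $Q$ is real, symmetric and translation invariant. Its Fourier
multiplier $\mu(p)$, for $p$ in the dual torus $\Lambda^\star\subset[-\pi,\pi]^4$,
satisfies
\begin{equation}\label{quad}
\mu(p)\ge c|p|^2-Cg,\qquad|\mu(0)|\le Cg .
\end{equation}
\item For every $\phi\in\mb R^\Lambda$, with $D=D(\phi)$,
\begin{equation}\label{polymer}
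Z_{\ge4}(\phi)=e^{-\frac14\int_{D^c}u^4}\sum_{P\in\mc P(\Lambda)}\prod_{X\in P}K(X).
\end{equation}
The activities $K(X)$ depend on $\phi$ and obey
\begin{equation}\label{act}
|K(X)|\le2\exp\Big(c_1|D\cap X|_\ell-\frac12\int_{D\cap X}u^2-c\,\mc L(X)\Big).
\end{equation}
If $D=\emptyset$, then $|K(B)-1|\le g^{1/3}$ for every block $B$.
\item With $\beta>0$ the one loop coefficient,
\begin{equation}\label{flow}
\limsup_{n\to\infty}\ \sup_N\big|g\,\beta n\log L-1\big|\le\varepsilon(g_0),
\end{equation}
where $\varepsilon(g_0)\to0$ as $g_0\to0$.
\end{enumerate}
\end{thm}

\begin{rem}
We follow the summary of \gk{} given in \cite[Section 2]{Loh18}, restricted to real
fields and slightly weakened. The bounds (\ref{quad}) follow from the expansion
$\mu(p)=z|p|^2+\nu+O(|p|^3)$ stated there, in which $z\approx1$ and $\nu=O(g)$, and from
the positivity of $\mu$ away from $p=0$. The sum (\ref{polymer}) is restricted there to
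sets $X$ that contain all blocks adjacent to $D\cap X$; we put $K(X)=0$ for the other
sets. The factors $2$ and $\frac12$ in (\ref{act}) are both $1$ there. The flow is quoted
as $g^{-1}=g_0^{-1}+\beta n\log L+O(\log n)$, and our $\varepsilon(g_0)$ leaves room for
a finite renormalization of the field.\erem
\end{rem}

\section{Heuristics for the logarithmic correction}\label{sheur}

This section is motivation only, and the proof does not use it.

\para{Constant fields.} Put $t=g^{-1/4}L^{3n}h$. A constant field $u\equiv s$ has weight
roughly $e^{ts-s^4/4}$ per site in (\ref{block}). The exponent is largest at
$s=t^{1/3}$, where it equals $\frac34t^{4/3}$. The fluctuations of $\phi$ are of order
one, so those of $u$ are of order $g^{1/4}$. They hardly feel the potential, and their
free energy is nearly independent of $t$. This suggests
\[
m(h)\approx L^{-n}g^{-\frac14}t^{\frac13}=(h/g)^{\frac13}.
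\]
If $n$ is chosen so that $t$ is of order one, then $n\log L\approx\frac13\log h^{-1}$,
and (\ref{flow}) turns this into (\ref{result}).

\para{The value of $\beta$.} Integrating out the momenta $L^{-n}\le|p|\le1$ adds
$\frac12\int\log(|p|^2+3g_0\psi^2)\frac{\mathrm d^4p}{(2\pi)^4}$ to the potential, at one
loop. The quartic part of this term is
\[
-\frac94g_0^2\psi^4\int\frac1{|p|^4}\frac{\mathrm d^4p}{(2\pi)^4}
=-\frac{\psi^4}4\cdot\frac{9}{8\pi^2}\,g_0^2\,n\log L .
\]
This gives the value $\beta=9/(8\pi^2)$ mentioned in Remark \ref{remconst}. It agrees
with the asymptotics $(16\pi^2)^{-1}\log M^{-2}$ of the bubble diagram at mass $M=L^{-n}$;
see \cite[Section 1.3.1]{BBS14}.

\section{Bounds on the effective action}\label{saction}

Fix $\eta\in(0,\frac1{16}]$. With $c$ as in (\ref{act}), and $C_*$ the constant of
(\ref{volD}) below, assume
\begin{equation*}
\rho:=\sum_{0\ne k\in\mb Z^4}e^{-\frac12c\ell|k|}\le\frac1{18},\qquad
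\frac{\log4}{\ell^4}\le\eta,\qquad
c_2^2\ge\max\Big\{4,\frac{C_*c_1}\eta\Big\},\cond{cond1}
\end{equation*}
and
\begin{equation*}
g^{\frac13}\le\tfrac14.\cond{cond2}
\end{equation*}

\begin{prop}\label{pointwise}
Let $w(s)=\min\{\frac14s^4,\frac12s^2\}$. For all $\phi\in\mb R^\Lambda$,
\begin{equation}\label{upper}
Z_{\ge4}(\phi)\le\exp\Big(\eta|\Lambda|+\int_\Lambda\big(\eta u^2-w(u)\big)\Big).
\end{equation}
If $|u_\xi|\le2$ for all $\xi$, then
\begin{equation}\label{lower}
Z_{\ge4}(\phi)\ge\exp\Big(-\eta|\Lambda|-\frac14\int_\Lambda u^4\Big).
\end{equation}
\end{prop}

\begin{proof}
We first count paved sets containing a given block $B$. If $X\supset B$ has $j+1$ blocks,
list them in the order in which a walk around a shortest tree, started at $B$, first
meets them. The $j$ steps between consecutive centers have total length at most
$2\mc L(X)$, and they determine $X$. Hence
\begin{equation}\label{entropy}
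\sum_{X\supsetneq B}2^{|X|_\ell}e^{-c\mc L(X)}\le2\sum_{j\ge1}(2\rho)^j\le\frac14 .
\end{equation}

\emph{The size of the large field set.} We need a global version of an estimate from
\gk, which is also used in \cite{Loh18}. Let $B\subset D=D(\phi)$. By minimality,
$D\setminus B$ violates (\ref{defD}) at some $\xi$. Since $D$ does not, we must have
$|u_\xi|>c_2e^{\kappa d(\xi,\square_B)}$. By Cauchy--Schwarz,
$u_\xi^2\le ag^{1/2}\sum_x|\mc A_{\xi,x}|\phi_x^2$. With $\kappa'=\min\{c,2\kappa\}$,
the decay in (\ref{kernel}) and the triangle inequality give
\[
c_2^2\le e^{-2\kappa d(\xi,\square_B)}u_\xi^2
\le aC\,g^{\frac12}\sum_xe^{-\kappa'd(x,\square_B)}\phi_x^2 .
\]
Sum over $B\subset D$. Since
$\sum_Be^{-\kappa'd(x,\square_B)}\le\sum_{y\in\Lambda}e^{-\kappa'd(x,\square_y)}$ is
bounded by a constant depending only on $L$, (\ref{jensen}) yields
\begin{equation}\label{volD}
c_2^2\,|D|_\ell\le C_*\int_\Lambda u^2 .
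\end{equation}
By (\ref{cond1}), it follows that $c_1|D|_\ell\le\eta\int_\Lambda u^2$.

\emph{The upper bound.} Insert (\ref{act}) into (\ref{polymer}) to get
\[
Z_{\ge4}(\phi)\le e^{c_1|D|_\ell-\frac14\int_{D^c}u^4-\frac12\int_Du^2}
\sum_{P\in\mc P(\Lambda)}\prod_{X\in P}2e^{-c\mc L(X)} .
\]
The prefactor is at most $\exp\int_\Lambda(\eta u^2-w(u))$. To bound the sum, order the
blocks and assign each $X\in P$ to its first block. By (\ref{entropy}), the sum is at most
\[
\prod_B\Big(1+\sum_{X\supset B}2e^{-c\mc L(X)}\Big)\le4^{|\Lambda|/\ell^4}
\le e^{\eta|\Lambda|}.
\]

\emph{The lower bound.} Here $D=\emptyset$, because $c_2\ge2$. We use the standard
induction for polymer partition functions \cite{GrK71,Dob96}. For paved $Y$, let
$\Xi(Y)=\sum_{P\in\mc P(Y)}\prod_{X\in P}K(X)$, with $\Xi(\emptyset)=1$. We claim that
\[
|\Xi(Y)|\ge\tfrac12|\Xi(Y\setminus B)|\qquad\text{for every block }B\subset Y .
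\]
Assume this for all smaller sets. Then
$|\Xi(Y\setminus X)|\le2^{|X|_\ell-1}|\Xi(Y\setminus B)|$ whenever $B\subset X\subset Y$.
The identity $\Xi(Y)=\sum_{B\subset X\subset Y}K(X)\,\Xi(Y\setminus X)$ therefore gives
\[
|\Xi(Y)|\ge\Big(|K(B)|-\sum_{X\supsetneq B}2^{|X|_\ell}e^{-c\mc L(X)}\Big)
|\Xi(Y\setminus B)|\ge\Big(\frac34-\frac14\Big)|\Xi(Y\setminus B)|,
\]
by (\ref{cond2}) and (\ref{entropy}). This proves the claim, and so
$|\Xi(\Lambda)|\ge2^{-|\Lambda|/\ell^4}\ge e^{-\eta|\Lambda|}$. Finally
$Z_{\ge4}\ge0$, since $Z$ is the density of a positive measure, and (\ref{lower}) follows.
\end{proof}

\section{Bounds on the pressure}\label{spress}

By (\ref{block}) and (\ref{jensen}), the pressure per site of $\Lambda$ is
\begin{equation}\label{deff}
f(t):=L^{4n}p_N\big(g^{\frac14}L^{-3n}t\big)
=\frac1{|\Lambda|}\log\int e^{t\int_\Lambda u}\,Z(\phi)\ud\phi .
\end{equation}
We bound it from above and below in terms of one and the same Gaussian integral, which we
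never have to evaluate.

\begin{prop}\label{pressure}
Assume (\ref{cond1}) and (\ref{cond2}). Suppose also that $g$ is small and $|\Lambda|$ is
large, depending only on $L$ and $\eta$, so that (\ref{cond3}) and (\ref{cond4}) below
hold. Then there is a number $f_0$, independent of $t$, such that
\begin{equation}\label{twosided}
\big|f(t)-f_0-\tfrac34t^{\frac43}\big|\le5\eta\qquad\text{for all }0\le t\le1 .
\end{equation}
\end{prop}

\begin{proof}
\emph{The reference Gaussian.} With $C$ as in (\ref{quad}), require
\begin{equation*}
Cg^{\frac12}\le\eta.\cond{cond3}
\end{equation*}
Then $Q_\eta=Q+2\eta g^{1/2}$ has multiplier at least $c|p|^2+\eta g^{1/2}$, so it is
positive definite. Define $f_0$ by
\[
e^{|\Lambda|f_0}=Z_0\int e^{-\frac12(\zeta,Q_\eta\zeta)}\ud\zeta ,
\]
and let $\gamma$ be the centered Gaussian measure with covariance $Q_\eta^{-1}$. In four
dimensions, $|\Lambda|^{-1}\sum_{p\ne0}|p|^{-2}$ is bounded uniformly in $\Lambda$. The
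variance of each $\zeta_x$ under $\gamma$ is therefore at most
$C'+(\eta g^{1/2}|\Lambda|)^{-1}$. Put $r=\eta g^{-1/4}/a$ and require
\begin{equation*}
\frac{a^2}{\eta^2}\Big(C'g^{\frac12}+\frac1{\eta|\Lambda|}\Big)\le\frac\eta2 .\cond{cond4}
\end{equation*}
By Chebyshev's inequality, $\gamma(|\zeta_x|>r)\le\eta/2$. \v{S}id\'ak's inequality
\cite{Sid67} states that every centered Gaussian vector satisfies
$\mb P(\max_x|\zeta_x|\le r)\ge\prod_x\mb P(|\zeta_x|\le r)$. For
$\Omega=[-r,r]^\Lambda$, it gives
\begin{equation}\label{sidak}
\gamma(\Omega)\ge(1-\eta/2)^{|\Lambda|}\ge e^{-\eta|\Lambda|}.
\end{equation}

\emph{The upper bound.} By (\ref{jensen}),
$\frac12(\phi,Q\phi)\ge\frac12(\phi,Q_\eta\phi)-\eta\int_\Lambda u^2$. Together with
(\ref{upper}), this bounds the integrand of (\ref{deff}) by
\[
Z_0\,e^{-\frac12(\phi,Q_\eta\phi)}
\exp\Big(\eta|\Lambda|+\int_\Lambda\big(tu+2\eta u^2-w(u)\big)\Big).
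\]
For all real $s$,
\[
t|s|+2\eta s^2-w(s)\le\tfrac34t^{\frac43}+4\eta .
\]
Indeed, for $|s|\le\sqrt2$ we have $w(s)=s^4/4$, and this is Young's inequality. For
$|s|\ge\sqrt2$ we have $w(s)=s^2/2$, and the left side decreases in $|s|$, because
$t\le1<(1-4\eta)\sqrt2$. Integrating over $\phi$ gives
$f(t)\le f_0+\frac34t^{4/3}+5\eta$.

\emph{The lower bound.} Let $\bar\phi=g^{-1/4}t^{1/3}$. Restrict the integral in
(\ref{deff}) to the fields $\phi_x=\bar\phi+\zeta_x$ with $\zeta\in\Omega$. Since $\mc A$
preserves constants, these fields satisfy $|u_\xi-t^{1/3}|\le g^{1/4}ar=\eta$. In
particular, (\ref{lower}) applies. Taylor's formula at the maximum of $ts-s^4/4$ gives
\[
tu_\xi-\tfrac14u_\xi^4\ge\tfrac34t^{\frac43}-\tfrac32(1+\eta)^2\eta^2
\ge\tfrac34t^{\frac43}-\eta .
\]
Constant fields are eigenvectors of $Q$ with eigenvalue $\mu(0)$, and
$|\bar\phi^2+2\bar\phi\zeta_x|\le2g^{-1/2}$. So by (\ref{quad}) and (\ref{cond3}),
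\[
(\phi,Q\phi)=(\zeta,Q\zeta)+\mu(0)\sum_x(\bar\phi^2+2\bar\phi\zeta_x)
\le(\zeta,Q_\eta\zeta)+2\eta|\Lambda| .
\]
Combining these estimates with (\ref{lower}), we obtain
\[
e^{|\Lambda|f(t)}\ge e^{|\Lambda|(f_0+\frac34t^{4/3}-3\eta)}\,\gamma(\Omega).
\]
By (\ref{sidak}), $f(t)\ge f_0+\frac34t^{4/3}-4\eta$.
\end{proof}

\section{Proof of the main theorem}\label{sproof}

\para{The choice of parameters.} We may assume $\delta\le\frac12$. Set
\[
\theta=\frac\delta4,\qquad\tau=\frac1{8L^3},\qquad\eta=\frac{\theta^2\tau^{4/3}}{10}.
\]
Choose $\ell,c_1,c_2$, in this order, large enough for Theorem \ref{thmgk} and
(\ref{cond1}). Then choose $g_0$ small enough for Theorem \ref{thmgk}, and such that
$\varepsilon(g_0)\le\theta/2$.

For small $h>0$, put $\lambda=\frac\beta3\log h^{-1}$, and let $n$ be the integer with
\[
\tfrac14L^{-3}<L^{3n}h\lambda^{\frac14}\le\tfrac14 .
\]
As $h\searrow0$, we have $n\to\infty$ and $\beta n\log L/\lambda\to1$. By (\ref{flow}),
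for small $h$ and uniformly in $N$,
\begin{equation}\label{glambda}
|g\lambda-1|\le\theta .
\end{equation}
It follows that $t:=g^{-1/4}L^{3n}h$ lies in $[\tau,\frac12]$. It also follows that
$g\le2/\lambda\to0$. Hence (\ref{cond2}), (\ref{cond3}) and (\ref{cond4}) hold if $h$ is
small enough and $N\ge N(h)$, and Proposition \ref{pressure} applies. From now on, $h$
and $n$ are fixed.

\para{From the pressure to the magnetization.} The function $f$ is convex, being the
logarithm of a Laplace transform. Using (\ref{twosided}) at $t$ and at $(1\pm\theta)t$,
we get
\begin{align*}
f'(t)&\le\frac{f(t+\theta t)-f(t)}{\theta t}
\le(1+\theta)^{\frac13}t^{\frac13}+\frac{10\eta}{\theta t}
\le(1+2\theta)\,t^{\frac13},\\
f'(t)&\ge\frac{f(t)-f(t-\theta t)}{\theta t}
\ge(1-\theta)^{\frac13}t^{\frac13}-\frac{10\eta}{\theta t}
\ge(1-2\theta)\,t^{\frac13}.
\end{align*}
In the last step of each line we used $10\eta\le\theta^2t^{4/3}$. Differentiating
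(\ref{deff}) gives
\[
p_N'(h)=L^{-n}g^{-\frac14}f'(t)
=(h\lambda)^{\frac13}\cdot(g\lambda)^{-\frac13}\cdot\frac{f'(t)}{t^{1/3}} .
\]
The last two factors differ from $1$ by at most $\theta$ and $2\theta$, respectively, the
first of them by (\ref{glambda}). Therefore
\[
\Big|\frac{p_N'(h)}{(h\lambda)^{1/3}}-1\Big|\le3\theta+2\theta^2\le\delta
\qquad\text{for all }N\ge N(h).
\]
By Lemma \ref{limit} below, $p_N'(h)$ converges as $N\to\infty$. Its limit satisfies
(\ref{result}).\qed

\appendix
\section{The thermodynamic limit}

The following standard fact does not involve the renormalization group.

\begin{lem}\label{limit}
For every $h>0$, the sequence $p_N'(h)$ converges as $N\to\infty$.
\end{lem}

\begin{proof}
We first show that $p_N(h)$ converges. Let $b=\la\psi_\xi^2\ra$ in the Gibbs measure with
field $h$; it does not depend on $\xi$. Integration by parts gives
$\la\psi_\xi(\partial_{\psi_\xi}H-h)\ra=1$. Average over $\xi$ and drop the gradient term,
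which is nonnegative. This gives $g_0b^2-|\nu_c|b-h\sqrt b\le1$, so $b\le b_0$ with $b_0$
independent of $N$.

For $N'>N$, cut the torus of side $L^{N'}$ into cubes of side $L^N$, and close each cube
into a torus. This changes $H$ by at most $8L^{4N'-N}$ terms $\pm\psi_\xi\psi_{\xi'}$.
Each of them has expectation at most $b_0$ in modulus, both before and after the change.
Jensen's inequality, applied in both directions, gives
$|p_{N'}(h)-p_N(h)|\le8b_0L^{-N}$.

The GHS inequality for $\phi^4$ ferromagnets \cite{SG73,EMN76} states that $p_N'$ is
concave on $[0,\infty)$. Also, $p_N$ is convex and $p_N'(0)=0$. Thus, for every $s>0$,
\[
0\le p_N'(h)\le\frac{p_N(h+sh)-p_N(h)}{sh}\le p_N'(h+sh)\le(1+s)\,p_N'(h).
\]
The difference quotient converges as $N\to\infty$. Hence
$\limsup_Np_N'(h)\le(1+s)\liminf_Np_N'(h)<\infty$, and we let $s\searrow0$.
\end{proof}

\begin{rem}\label{remzero}
We justify the comment on the zero mode in Remark \ref{remconst}. Let $\bar\psi$ be the
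average of $\psi$ over $\Lambda_0$. The regulator adds $\frac12|\Lambda_0|\bar\psi^2$ to
$H$. This is a function of the block spins, and its only effect on (\ref{rep}) is to add
$L^{2n}$ to $\mu(0)$. The bound $\mu(0)=O(g)$, used here and in \cite{Loh18}, thus refers
to the model without it.

Let $\tilde p_N$ be the pressure with the regulator. Since
$h\bar\psi-\frac12\bar\psi^2\le\frac12h^2$, we have
$\tilde p_N(h)\le p_N(0)+\frac12h^2$. In the model without it, at zero field,
\[
\mb P(|\bar\psi|>s)\le2e^{-|\Lambda_0|\,k\,(s-p_N'(k))}\qquad\text{for all }s,k>0 .
\]
By Theorem \ref{main}, $m(k)<s$ for small $k$. So $\bar\psi\to0$ in probability, and
$\tilde p_N(0)\ge p_N(0)-o(1)$. As $\tilde p_N$ is even and convex,
\[
h\,\tilde p_N'(h)\le\tilde p_N(2h)-\tilde p_N(0)\le2h^2+o(1)\qquad(N\to\infty).
\]
The magnetization with the regulator is therefore at most $2h$.\erem
\end{rem}

\end{document}
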